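\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Sp}[1]{\sigma_+^{[#1]}}
\newcommand{\Sz}[1]{\sigma_3^{[#1]}}

\title{\bf A local proof of the eigenstate map between\\ diagonal and triangular open XXX spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Frassek's formulas for the eigenstates of the open spin~$\frac12$ Heisenberg chain with a triangular boundary in terms of those of the chain with diagonal boundaries. An identity on two sites lets us move a bi-local operator through the double-row monodromy one factor at a time. The eigenvector equation then reduces to summing an arithmetic progression. The same sum gives the components of the fully excited eigenstate, and with them the steady state and the correlation functions of the open Symmetric Simple Exclusion Process. The proof covers the whole transfer matrix and all magnon sectors. It uses no Yang-Baxter or reflection equation, no commutativity of transfer matrices and no matrix product representation. The assumption of a non-degenerate spectrum is replaced by a weaker, explicit condition on the boundary parameters.
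\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Integrable open spin chains are described by the double-row transfer matrices of Sklyanin~\cite{Sklyanin}. When both boundaries are diagonal the magnon number is conserved, and the Bethe ansatz can start from either of two reference states. A triangular boundary term leaves the spectrum intact, but it changes the eigenvectors and spoils one of the reference states, see \cite{MRM,BCR}. For the XXX chain of length $N$ the Hamiltonian in question is
\begin{equation}\label{eq:ham}
H_\Delta=p\,\Sz{1}+\Delta\,\Sp{1}+2\sum_{i=1}^{N-1}(P_{i,i+1}-1)+q\,\Sz{N}\,,
\end{equation}
where $p,q,\Delta\in\mathbb C$, the Pauli matrices carry the label of their site and $P_{i,j}$ exchanges the sites $i$ and $j$. After a change of basis on each site, this family contains the generator of the Symmetric Simple Exclusion Process with reservoirs (open SSEP), up to a shift and a factor~\cite{CRV}.

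Frassek~\cite{Frassek} found a map from the eigenvectors of the diagonal transfer matrix to those of the triangular one. It is first obtained as a finite series of resolvents at a fixed value of the spectral parameter, assuming a non-degenerate spectrum. This step is short, and the work lies in what follows. That the series is independent of the spectral parameter rests on the commutativity of the transfer matrices. Its explicit form is found by expanding the monodromy to three orders at infinity and taking a limit. Finally, its value on the fully excited state is a sum over permutations, which is evaluated by a recursion and an identity of rational functions.

Two other routes to the map are known. Frassek, Giardin\`a and Kurchan~\cite{FGK} view it as a similarity transformation and compute it for a non-local conserved charge in place of the Hamiltonian. The charge is supplied by the quantum inverse scattering method, see also \cite{FG} for the non-compact chain. More recently Frassek, de~Gier, Li and Verstraete~\cite{FGLV} wrote the transformation as a matrix product operator. They use a bulk exchange relation, two boundary relations and a bi-infinite representation of an extension of the algebra of \cite{DEHP}. Their argument treats the Markov generator rather than the transfer matrix. For the steady state alone there are also the matrix product ansatz~\cite{DEHP} and probabilistic derivations based on duality~\cite{AFG}.

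Here we obtain all three formulas of \cite{Frassek} from the commutation relations of the operator
\begin{equation}\label{eq:Y}
Y=\sum_{i=1}^N\Sp{i}\Big(1+q\sum_{j>i}\Sz{j}\Big)\,.
\end{equation}
This operator is not new. It appears in the formulas of \cite{Frassek}, and it is a twisted Yangian symmetry of the half-infinite chain~\cite{DMR}. Our relation \eqref{eq:YU} is one of the linear intertwining relations of Delius, MacKay and Short~\cite{DMS}, in the form used by Doikou~\cite{Doikou} to find symmetries of open transfer matrices. The point of this note is that the relation can be checked on two sites and that it solves the eigenvector problem directly, at every value of the spectral parameter. No result of these references is used in the proof.

In Section~\ref{sec:map} we state the formulas and prove those that hold in every magnon sector. The components of the fully excited state are computed in Section~\ref{sec:ref} and translated to the open SSEP in Section~\ref{sec:ssep}. Section~\ref{sec:conc} contains concluding remarks. In Appendix~\ref{app:compare} we check that our statement includes that of \cite{Frassek}.

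\section{The eigenstate map}\label{sec:map}

We fix the notation in Section~\ref{sec:setup} and state the result in Section~\ref{sec:result}. The two commutators on which it rests are derived in Section~\ref{sec:comm} and applied in Section~\ref{sec:sum}.

\subsection{Transfer matrix and magnon sectors}\label{sec:setup}

Write $|0\rangle=(1,0)^t$ and $|1\rangle=(0,1)^t$, so that $\sigma_3=|0\rangle\langle0|-|1\rangle\langle1|$ and $\sigma_+=|0\rangle\langle1|$. A site in the state $|1\rangle$ carries a magnon. The quantum space $V=(\mathbb C^2)^{\otimes N}$ is the sum of the sectors $V_m$ with $m$ magnons, and $S=\sum_{i=1}^N\Sz{i}$ equals $N-2m$ on $V_m$. We set $V_{-1}=0$.

The R-matrix and the two K-matrices are
\begin{equation}
R(x)=x+P\,,\qquad \hat K(x)=1+qx\,\sigma_3\,,\qquad K(x;\Delta)=1+(x+1)(p\,\sigma_3+\Delta\,\sigma_+)\,.
\end{equation}
We treat the auxiliary space as an additional site $0$. As a matrix in that space, the double-row monodromy is
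\begin{equation}\label{eq:U}
U(x)=R_{0,1}(x)\cdots R_{0,N}(x)\,\hat K_0(x)\,R_{0,N}(x)\cdots R_{0,1}(x)
=\begin{pmatrix}\cA&\cB\\ \cC&\cD\end{pmatrix}.
\end{equation}
The argument $x$ will often be omitted. The transfer matrix $T_\Delta(x)=\tr_0K_0(x;\Delta)U(x)$ is then
\begin{equation}\label{eq:T}
T_\Delta=T_0+\Delta(x+1)\,\cC\,,\qquad T_0=\cA+\cD+p(x+1)(\cA-\cD)\,.
\end{equation}
Each factor in \eqref{eq:U} commutes with $\Sz{0}+S$. Hence $T_0$ preserves $V_m$, whereas $\cC$, like $Y$, maps $V_m$ to $V_{m-1}$. In other words
\begin{equation}\label{eq:weight}
S\,\cC=\cC\,(S+2)\,,\qquad S\,Y=Y(S+2)\,.
\end{equation}

\subsection{Formulas for the eigenvectors}\label{sec:result}

Fix a sector $0\le m\le N$ and assume that
\begin{equation}\label{eq:hyp}
d_k=p+q+pq\,(N-2m+k)\neq0\qquad\text{for}\quad k=1,\ldots,m\,.
\end{equation}
Define a map $W:V_m\to V$, which does not depend on $x$, by
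\begin{equation}\label{eq:W}
W=\sum_{k=0}^m\Delta^kW_k\,,\qquad W_k=\frac{Y^k}{(-2)^k\,k!\;d_1\cdots d_k}\,.
\end{equation}
It is injective, because $W_0=1$ and the other terms lower the magnon number.

\paragraph{Theorem.}
\emph{Under the condition \eqref{eq:hyp} the following statements hold.}
\begin{enumerate}[label=(\alph*)]
\item \emph{For all $x$ and $\Delta$ one has, on $V_m$,
\begin{equation}\label{eq:inter}
T_\Delta(x)\,W=W\,T_0(x)\,,\qquad H_\Delta W=WH_0\,.
\end{equation}
Thus, if $|\psi^0_m\rangle\in V_m$ is an eigenvector of $T_0(x)$ with eigenvalue $\Lambda_m(x)$, then $|\psi_m^\Delta\rangle=W|\psi_m^0\rangle$ is an eigenvector of $T_\Delta(x)$ with the same eigenvalue.}
\item \emph{At every $x$ for which $\Lambda_m(x)$ is not an eigenvalue of $T_0(x)$ on $V_0\oplus\cdots\oplus V_{m-1}$,
\begin{equation}\label{eq:resolvent}
|\psi_m^\Delta\rangle=\sum_{k=0}^m\Delta^k\,\cG_\epsilon^k\,|\psi_m^0\rangle\Big|_{\epsilon=0}\,,\qquad
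\cG_\epsilon=(x+1)\big[\Lambda_m(x)+\epsilon-T_0(x)\big]^{-1}\cC(x)\,.
\end{equation}
In particular this series is independent of $x$.}
\item \emph{For $m=N$ and $|\psi_N^0\rangle=|1\cdots1\rangle$,
\begin{equation}\label{eq:ref}
|\psi_N^\Delta\rangle=\sum_{h=0}^N\ \sum_{1\le i_1<\cdots<i_h\le N}\fH(i_1,\ldots,i_h)\;\Sp{i_1}\cdots\Sp{i_h}|\psi_N^0\rangle\,,
\end{equation}
where
\begin{equation}\label{eq:coeff}
\fH(i_1,\ldots,i_h)=\Big(\frac{\Delta}{2}\Big)^h\prod_{k=1}^h\frac{1+q\,(i_k+h-k-N)}{pq\,(N-k)-p-q}\,.
\end{equation}}
\end{enumerate}

Parts (a), (b) and (c) contain the results of Sections~2.3, 2.2 and~3 of \cite{Frassek}, respectively. The non-degeneracy of the spectrum assumed there implies \eqref{eq:hyp} in every sector, see Appendix~\ref{app:compare}.

\subsection{Moving $Y$ through the monodromy}\label{sec:comm}

The aim of this subsection is to show that
\begin{equation}\label{eq:key}
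[\cC,Y]=0\,,\qquad [T_0,Y]=2(x+1)\,\cC\,\big(p+q+pq\,(S+1)\big)\,.
\end{equation}

We start from the two-site identity
\begin{equation}\label{eq:twosite}
[P,\sigma_+\otimes\sigma_3]=\sigma_+\otimes1-1\otimes\sigma_+\,.
\end{equation}
Both sides send $|00\rangle$, $|01\rangle$, $|10\rangle$, $|11\rangle$ to $0$, $-|00\rangle$, $|00\rangle$, $|01\rangle-|10\rangle$. Now let
\begin{equation}\label{eq:Yhat}
\hat Y=Y+\Sp{0}(1+qS)
\end{equation}
be the operator \eqref{eq:Y} for the sites $0,\ldots,N$. Apart from the single term $q\,\Sp{i}\Sz{i+1}$, it is symmetric under the exchange of the sites $i$ and $i+1$. Apart from the term $\Sp{N}$, it commutes with $\Sz{N}$. Therefore
\begin{equation}\label{eq:local}
[P_{i,i+1},\hat Y]=q\big(\Sp{i}-\Sp{i+1}\big)\,,\qquad[\Sz{N},\hat Y]=2\Sp{N}\,.
\end{equation}

The monodromy can be written with nearest neighbour factors only:
\begin{equation}\label{eq:braid}
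U=\check R_0\cdots\check R_{N-1}\,\hat K_N\,\check R_{N-1}\cdots\check R_0\,,\qquad\check R_i=1+xP_{i,i+1}\,.
\end{equation}
Indeed, the product between the two factors $R_{0,1}$ in \eqref{eq:U} equals $P_{0,1}U'P_{0,1}$, where $U'$ is the monodromy of the sites $2,\ldots,N$ with auxiliary site $1$. So $U=\check R_0U'\check R_0$, and we iterate.

The operators $\hat Y_i^\pm=\hat Y\pm qx\,\Sp{i}$ pass through these factors according to
\begin{equation}\label{eq:moves}
\hat Y_i^+\check R_i=\check R_i\hat Y_{i+1}^+\,,\qquad
\hat Y_N^+\hat K_N=\hat K_N\hat Y_N^-\,,\qquad
\hat Y_{i+1}^-\check R_i=\check R_i\hat Y_i^-\,.
\end{equation}
To see this, compare powers of $x$. The constant terms all equal $\hat Y$, and the linear terms agree by \eqref{eq:local}. The quadratic terms agree because $P_{i,i+1}$ exchanges $\Sp{i}$ and $\Sp{i+1}$, and because $\sigma_+\sigma_3=-\sigma_3\sigma_+$.

Applying \eqref{eq:moves} to \eqref{eq:braid} from left to right gives $\hat Y_0^+U=U\hat Y_0^-$, that is
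\begin{equation}\label{eq:YU}
\begin{pmatrix}Y&1+q(S+x)\\0&Y\end{pmatrix}
\begin{pmatrix}\cA&\cB\\ \cC&\cD\end{pmatrix}
=\begin{pmatrix}\cA&\cB\\ \cC&\cD\end{pmatrix}
\begin{pmatrix}Y&1+q(S-x)\\0&Y\end{pmatrix}.
\end{equation}
With \eqref{eq:weight}, the lower left entry and the two diagonal entries read
\begin{equation}
[\cC,Y]=0\,,\qquad[\cA,Y]=\cC\big(1+q(S+x+2)\big)\,,\qquad[\cD,Y]=-\cC\big(1+q(S-x)\big)\,.
\end{equation}
Hence $[\cA+\cD,Y]=2q(x+1)\,\cC$ and $[\cA-\cD,Y]=2\,\cC\,(1+q(S+1))$. Inserting these in \eqref{eq:T} proves \eqref{eq:key}.

For the Hamiltonian the monodromy is not needed. The relations \eqref{eq:local} also hold for $Y$ when $i\geq1$, and $[\Sz{1},Y]=2\Sp{1}(1+q(S+1))$ because $\sigma_+\sigma_3=-\sigma_+$. The contribution of the bulk of \eqref{eq:ham} telescopes to $2q(\Sp{1}-\Sp{N})$, and the right boundary cancels its second term. This leaves
\begin{equation}\label{eq:keyH}
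[\Sp{1},Y]=0\,,\qquad[H_0,Y]=2\Sp{1}\big(p+q+pq\,(S+1)\big)\,,
\end{equation}
where the first relation holds since $Y$ does not contain $\Sz{1}$.

\subsection{Summing an arithmetic progression}\label{sec:sum}

For a polynomial $g$ of degree at most one and $k\ge1$, relation \eqref{eq:weight} gives
\begin{equation}\label{eq:AP}
\sum_{j=0}^{k-1}Y^{k-1-j}g(S)\,Y^j=Y^{k-1}\sum_{j=0}^{k-1}g(S+2j)=k\,Y^{k-1}g(S+k-1)\,,
\end{equation}
as in the textbook computation of $[e,f^k]$ for $\mathfrak{sl}_2$. The Leibniz rule and \eqref{eq:key} therefore yield
\begin{equation}\label{eq:power}
[T_0,Y^k]=2k\,(x+1)\,\cC\,Y^{k-1}\big(p+q+pq\,(S+k)\big)\,.
\end{equation}
On $V_m$ the last factor is $d_k$. Dividing by the denominator in \eqref{eq:W} we find, on $V_m$,
\begin{equation}\label{eq:rec}
W_kT_0-T_0W_k=(x+1)\,\cC\,W_{k-1}\,,\qquad k=1,\ldots,m\,.
\end{equation}

Both (a) and (b) can be read off from this equation. First multiply it by $\Delta^k$ and sum over $k$. Since $W_0=1$ and $\cC W_m$ vanishes on $V_m$, we get $WT_0-T_0W=\Delta(x+1)\,\cC W$, which is $T_\Delta W=WT_0$. By \eqref{eq:keyH}, the same steps with $H_0$ and $\Sp{1}$ in place of $T_0$ and $(x+1)\,\cC$ give $H_\Delta W=WH_0$. This proves (a).

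Next apply \eqref{eq:rec} to $|\psi_m^0\rangle$. The result,
\begin{equation}
\big(\Lambda_m-T_0\big)W_k|\psi_m^0\rangle=(x+1)\,\cC\,W_{k-1}|\psi_m^0\rangle\,,
\end{equation}
is the recursion from which \cite{Frassek} starts. It is an equation in $V_{m-k}$, where the resolvent in \eqref{eq:resolvent} is regular at $\epsilon=0$ by assumption. Induction on $k$ gives $W_k|\psi_m^0\rangle=\cG_\epsilon^k|\psi_m^0\rangle|_{\epsilon=0}$, which proves (b).

\section{Components of the fully excited eigenstate}\label{sec:ref}

Part (c) is a special case of a formula for the powers of $Y$ on the whole quantum space,
\begin{equation}\label{eq:Ypower}
\frac{Y^h}{h!}=\sum_{i_1<\cdots<i_h}\Sp{i_1}\cdots\Sp{i_h}\,\prod_{k=1}^h\bigg(1+q\Big(h-k+\sum_{j>i_k}\Sz{j}\Big)\bigg)\,.
\end{equation}
This is trivial for $h=0$ and for the empty chain, so we take $h\ge1$ and add one site on the left. As $\sigma_+^2=0$, the equations \eqref{eq:Yhat} and \eqref{eq:AP} give
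\begin{equation}
\frac{\hat Y^h}{h!}=\frac{Y^h}{h!}+\Sp{0}\,\frac{Y^{h-1}}{(h-1)!}\,\big(1+q(h-1+S)\big)\,.
\end{equation}
The first term accounts for the index sets that avoid the new site. The second accounts for those with $i_1=0$, its last factor being the factor $k=1$ in \eqref{eq:Ypower}. So \eqref{eq:Ypower} follows by induction on the length.

On $|\psi_N^0\rangle$ we have $\sum_{j>i_k}\Sz{j}=i_k-N$, and for $m=N$ we have $-d_k=pq(N-k)-p-q$. Inserting \eqref{eq:Ypower} into \eqref{eq:W} thus gives \eqref{eq:ref} and \eqref{eq:coeff}. The proof of the theorem is complete.

\section{Consequences for the open SSEP}\label{sec:ssep}

We now recover the steady state formulas of \cite{Frassek}, using the known triangularisation of the process~\cite{CRV,Frassek}. The Markov generator is
\begin{equation}
\tilde H=\begin{pmatrix}-\alpha&\gamma\\ \alpha&-\gamma\end{pmatrix}^{[1]}
+\sum_{i=1}^{N-1}(P_{i,i+1}-1)
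+\begin{pmatrix}-\delta&\beta\\ \delta&-\beta\end{pmatrix}^{[N]},
\end{equation}
with non-negative rates such that $\alpha+\gamma>0$ and $\beta+\delta>0$. Put
\begin{equation}
a=\frac1{\alpha+\gamma}\,,\qquad b=\frac1{\beta+\delta}\,,\qquad\rho_a=a\alpha\,,\qquad\rho_b=b\delta\,,\qquad
G=\begin{pmatrix}-1&1-\rho_b\\1&\rho_b\end{pmatrix}.
\end{equation}
In the basis formed by the columns of $G$, the left and right boundary matrices become
\begin{equation}
\begin{pmatrix}p&\Delta/2\\0&0\end{pmatrix},\quad\begin{pmatrix}q&0\\0&0\end{pmatrix},
\qquad\text{where}\quad p=-\frac1a\,,\quad q=-\frac1b\,,\quad\Delta=\frac{2(\rho_a-\rho_b)}{a}\,.
\end{equation}
The permutations commute with $G^{\otimes N}$, so that
\begin{equation}
2\tilde H\,G^{\otimes N}=G^{\otimes N}(H_\Delta+p+q)\,.
\end{equation}
In each sector satisfying \eqref{eq:hyp}, the map $G^{\otimes N}W$ therefore sends eigenvectors of $H_0$ to eigenvectors of $\tilde H$.

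For $m=N$ the condition always holds, since $d_k=-(N-k+a+b)/(ab)<0$. Moreover $H_0|\psi_N^0\rangle=-(p+q)|\psi_N^0\rangle$, so $G^{\otimes N}|\psi_N^\Delta\rangle$ is annihilated by $\tilde H$. Its components sum to one, because the columns of $G$ sum to $0$ and $1$ and $\fH(\emptyset)=1$. It is thus the steady state. For $I=\{i_1<\cdots<i_h\}$ the coefficients \eqref{eq:coeff} now read
\begin{equation}
\fH(I)=(\rho_a-\rho_b)^h\prod_{k=1}^h\frac{N+b-i_k-h+k}{N+a+b-k}\,.
\end{equation}
Applying $G$ to each site in \eqref{eq:ref}, we obtain the probability of the occupation numbers $m_i\in\{0,1\}$,
\begin{equation}
\mathrm P(m_1,\ldots,m_N)=\sum_{I\subseteq\{1,\ldots,N\}}\fH(I)\prod_{i\in I}(2m_i-1)\prod_{i\notin I}\rho_b^{m_i}(1-\rho_b)^{1-m_i}\,.
\end{equation}
If we set $m_j=1$ on a set of sites $J$ and sum over the other occupation numbers, only the terms with $I\subseteq J$ survive. This gives the correlation functions
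\begin{equation}
\Big\langle\prod_{j\in J}m_j\Big\rangle=\sum_{I\subseteq J}\rho_b^{|J|-|I|}\,\fH(I)\,.
\end{equation}
These are the closed forms in Section~4.2 of \cite{Frassek}.

\section{Conclusions}\label{sec:conc}

We have derived the eigenstate map, its resolvent form and the components of the fully excited state from the two-site identity \eqref{eq:twosite} and the sum \eqref{eq:AP}. The map $W$ contains no spectral parameter from the outset. For this reason there is no limit to take and no need to compare transfer matrices at different points. A reader interested only in the Hamiltonian or the SSEP can skip the monodromy altogether and use \eqref{eq:keyH}.

The link with the method of \cite{FGK,FG} is as follows. By \eqref{eq:weight}, the relations \eqref{eq:key} say that $T_\Delta(x)$ commutes with $pq\,S^2+2(p+q)S+2\Delta Y$ for all $\Delta$. Up to conventions this is the non-local charge of \cite{FGK}. Its conservation is thus a consequence of \eqref{eq:moves} alone. Since \eqref{eq:power} concerns the transfer matrix itself, we also need no argument to pass from eigenvectors of the charge to those of the chain.

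It is natural to ask whether the XXZ chain with a triangular boundary can be treated in the same way, with a geometric progression in place of \eqref{eq:AP}. We have not pursued this here.

\appendix

\section{Comparison with the original formulation}\label{app:compare}

This appendix is not used in the proof. It matches our hypothesis and notation with those of \cite{Frassek}.

\paragraph{The hypothesis.}
We claim that \eqref{eq:hyp} holds in every sector as soon as $T_0(x)$ has a non-degenerate spectrum for one value of $x$. Suppose that $d_h=0$ for some $1\le h\le m$. The relations \eqref{eq:power} and \eqref{eq:Ypower} were derived without \eqref{eq:hyp}. By the first of them, $Y^h:V_m\to V_{m-h}$ commutes with $T_0(x)$. This map is not zero: on the state with magnons on the last $m$ sites, all factors of the product in the term $i_k=N-h+k$ of \eqref{eq:Ypower} equal one. Its image is a non-zero invariant subspace of $V_{m-h}$ on which $T_0(x)$ acts as on a quotient of $V_m$. The two sectors therefore share an eigenvalue for every $x$, which proves the claim.

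\paragraph{The explicit formula.}
For $pq\neq0$ put $z=2m-N-\frac1p-\frac1q$. Then $d_k=-pq(z-k)$ and \eqref{eq:W} becomes
\begin{equation}\label{eq:gamma}
|\psi_m^\Delta\rangle=\sum_{k=0}^m\frac1{k!}\Big(\frac{\Delta}{4pq}\Big)^k\,\frac{\Gamma(z-k)}{\Gamma(z)}\,(2Y)^k|\psi_m^0\rangle\,,
\end{equation}
where the ratio of Gamma functions stands for $1/((z-1)\cdots(z-k))$. This is the formula in Section~2.3 of \cite{Frassek}, in which $2Y$ is introduced as the leading coefficient $\cC_{2N-1}$ of $\cC(x)$. To confirm that the two operators agree, expand \eqref{eq:U} using
\begin{equation}
R_{0,i}XR_{0,i}=x^2X+x\{P_{0,i},X\}+P_{0,i}XP_{0,i}\,,\qquad\{P_{0,j},\Sz{0}\}=\Sz{0}+\Sz{j}\,.
\end{equation}
The coefficients of $x^{2N+1}$ and $x^{2N}$ are diagonal matrices. Modulo diagonal matrices, the coefficient of $x^{2N-1}$ is
\begin{equation}
2\sum_iP_{0,i}+q\sum_{i<j}\big\{P_{0,i},\Sz{0}+\Sz{j}\big\}\equiv2\sum_iP_{0,i}\Big(1+q\sum_{j>i}\Sz{j}\Big)\,.
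\end{equation}
The lower left entry of $P_{0,i}$ is $\Sp{i}$, and so $\cC_{2N-1}=2Y$.

\end{document}
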